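\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\ass}{Ass}
\DeclareMathOperator{\dstab}{dstab}
\DeclareMathOperator{\astab}{astab}

\def\N{\mathbb N}
\def\a{\mathbf a}
\def\b{\mathbf b}
\def\cv{\mathbf c}
\def\e{\mathbf e}
\def\x{\mathbf x}
\def\one{\mathbf 1}
\def\mi{\mathfrak m}
\def\PP{\mathcal P}
\def\QQ{\mathcal Q}
\def\mub{\overline{\mu}}
\def\sbar{\overline{s}}
\def\Ht{\widetilde H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Exact stability indices of integral closures]{Exact Stability Indices of Integral Closures of Powers of Edge Ideals}
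\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the associated primes of the integral closure of every power of an edge ideal in terms of ear decompositions of the graph. This replaces the upper bounds of Mau and Trung for the stability indices by exact formulas, valid for all graphs. We also find the optimal containments between these primes and those of the ordinary powers, and we characterize the connected graphs attaining the Mau--Trung bound for associated primes.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a simple graph on $\{1,\ldots,r\}$ and let $I=I(G)$ be its edge ideal in the polynomial ring $R=K[x_1,\ldots,x_r]$ over a field $K$. Both $\ass(R/\overline{I^n})$ and $\depth R/\overline{I^n}$ are constant for large $n$, where the bar denotes integral closure. The least exponents from which they are constant are denoted by $\overline{\astab}(I)$ and $\overline{\dstab}(I)$. The corresponding numbers for ordinary powers are $\astab(I)$ and $\dstab(I)$.

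Mau and Trung \cite[Theorems 3.8 and 4.3]{MT} proved bounds
$$\overline{\astab}(I(G))\leqslant \phi_0(G)\quad\text{and}\quad \overline{\dstab}(I(G))\leqslant\phi_1(G),$$
where $\phi_0(G)$ and $\phi_1(G)$ are formed from the numbers of vertices and leaves and the cycle lengths of the components of $G$. For instance, if $G$ is connected, with $\upsilon(G)$ vertices, $\varepsilon_0(G)$ leaf edges and shortest odd cycle of length $2k-1$, then
$$\phi_0(G)=\upsilon(G)-\varepsilon_0(G)-k+1.$$
They showed that $\phi_0$ is attained by pseudoforests. In general it can be far from the true value: for the complete graph it is $r-1$, while the index is $2$.

For ordinary powers exact answers are known. Lam and N.V. Trung \cite{LT} described $\ass(R/I^n)$ for every $n$ by ear decompositions, and $\dstab(I)$ was determined in \cite{LTT}. Wang and Lu \cite{WL} have since given a formula for $\depth R/I^n$. The ideals $I^n$ and $\overline{I^n}$ have the same associated primes for large $n$ \cite{MMV}, but not for each $n$. Recently, Chau, H\`a and Vu \cite{CHV} characterized the socle monomials of $R/\overline{I^n}$ by linear inequalities. They proved that $\ass(R/\overline{I^3})\subseteq\ass(R/I^3)$ and that neither containment holds in general for $n\geqslant 4$. They also pointed out that a counterpart of the Lam--Trung theorem was not available. In this paper we prove such a counterpart.

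A Lam--Trung decomposition starts with one odd cycle in each component and adds ears. We start instead with any number of odd cycles and odd $K_4$'s, which may overlap, and we also allow an ear to close up on itself in an odd cycle. Each piece has an explicit weight, and $2\mub(H)+1$ denotes the least odd total weight of such a decomposition of a graph $H$ (Definition \ref{DEF}). A graph is {\it strongly nonbipartite} if none of its components is bipartite. This includes the empty graph, for which $\mub=0$. For $F\subseteq V(G)$ put $P_F=(x_i\mid i\in F)$. Our main results are the following.

\medskip

\noindent{\bf Theorem \ref{TASS}}. {\it The associated primes of $\overline{I(G)^n}$ are the ideals $P_F$ such that $F$ is minimal among the vertex covers containing $N[U]$, for some $U\subseteq V(G)$ with $G[U]$ strongly nonbipartite and $\mub(G[U])<n$.}

\medskip

\noindent{\bf Theorem \ref{TASTAB}}. {\it For every graph $G$,
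$$\overline{\astab}(I(G))=1+\max_S\,\min_U\,\mub(G[U]).$$
Here $S$ runs over the independent sets with $G\setminus N[S]$ strongly nonbipartite, and $U$ runs over the dominating sets of $G\setminus N[S]$ with $G[U]$ strongly nonbipartite.}

\medskip

A formula for $\overline{\dstab}(I(G))$ follows (Corollary \ref{TDSTAB}). Apart from one exceptional parity case, $\mub$ reduces to a classical invariant. In particular, for connected nonbipartite $H$ we prove in Theorem \ref{TJOIN} that
$$\mub(H)=\lfloor \mu(\Ht)/2\rfloor,$$
where $\Ht$ is the bipartite double cover of $H$ and $\mu$ is the largest size of a join. The right side is computable in polynomial time by a theorem of Frank \cite{Fr}.

These results give the exact extension to all powers of the containment of Chau, H\`a and Vu.

\medskip

\noindent{\bf Theorem \ref{TCOMP}}. {\it For every edge ideal $I$ and every $n\geqslant 3$,
$$\ass(R/\overline{I^n})\subseteq\ass(R/I^{2n-3})\quad\text{and}\quad \ass(R/I^n)\subseteq\ass\big(R/\overline{I^{\lfloor(3n+1)/2\rfloor}}\big).$$
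For each $n\geqslant3$, neither exponent on the right can be lowered.}

\medskip

Finally, Theorem \ref{TEXT} determines all connected nonbipartite graphs with $\overline{\astab}(I(G))=\phi_0(G)$.

By the criterion of \cite{CHV}, the problem is to minimize an odd degree over the integer vectors satisfying a strict Hall condition. The graphs for which $(1,\ldots,1)$ satisfies this condition are called $2$-bicritical. Bourjolly and Pulleyblank \cite{BP} characterized them by ear-pendant decompositions, and our definition is modelled on theirs and on that of \cite{LT}. To treat arbitrary vectors of a prescribed parity, while keeping all pieces inside the given graph, we need both the overlaps and a larger family of subdivisions of $K_4$.

Section 1 recalls the results that we use. Sections 2 and 3 solve the minimization problem by ear decompositions and by the double cover. Section 4 computes the associated primes and the two indices. The comparison with ordinary powers is in Section 5, and the extremal graphs are in Section 6.

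\section{Preliminary}

\subsection{Graphs}
Let $H$ be a graph and $X\subseteq V(H)$. We write $\upsilon(H)=|V(H)|$, $H[X]$ for the induced subgraph, $N(X)$ for the set of vertices with a neighbor in $X$, and $N[X]=X\cup N(X)$. The set $X$ is {\it dominating} if $N[X]=V(H)$. We call $X$ {\it admissible} if it is dominating and $H[X]$ is strongly nonbipartite.

Let $\e_v$ be the unit vectors and $\one_X=\sum_{v\in X}\e_v$. We use the same notation for the vertex set of an edge or a subgraph, and we call $\one_e$, $e\in E(H)$, an {\it edge vector}. For $\a\in\N^{V(H)}$ put $\a(X)=\sum_{v\in X}a_v$. The {\it degree} of $\a$ is $|\a|=\a(V(H))$. The graph $H^{\a}$ has $a_v$ copies of each vertex $v$, two copies being adjacent when the original vertices are.

A closed walk splits into cycles and closed walks of length two. So the vector counting its visits to the vertices is a sum of edge vectors and vectors $\one_C$ of odd cycles $C$. If the walk is odd, an odd cycle occurs in this sum.

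\subsection{Matchings and joins}

\begin{lem}\label{HALL} For $\b\in\N^{V(H)}$ the following are equivalent:
\begin{enumerate}
\item $\b(N(S))\geqslant\b(S)$ for every independent set $S$;
\item $\b$ is a sum of edge vectors and vectors $\one_C$ of odd cycles;
\item $\b$ is a nonnegative real combination of edge vectors.
\end{enumerate}
\end{lem}
\begin{proof} By Tutte's theorem \cite{Tu}, a graph with $|N(S)|\geqslant|S|$ for all independent sets $S$ is spanned by disjoint edges and odd cycles. Applied to $H^{\b}$, this gives $(1)\Rightarrow(2)$. The implications $(2)\Rightarrow(3)\Rightarrow(1)$ are clear.
\end{proof}

A subdivision of $K_4$ consists of four {\it branch vertices} and six paths joining them. It is {\it totally odd} if all six paths have odd length.

\begin{lem}[Deming \cite{De}, Lov\'asz \cite{Lo}]\label{DL}
Suppose that a graph $\Gamma$ has a perfect matching but no independent set of size $\upsilon(\Gamma)/2$. Then it has a subgraph $T$ such that $\Gamma\setminus V(T)$ has a perfect matching, and $T$ is either a totally odd subdivision of $K_4$ or two disjoint odd cycles joined by a path of odd length.
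\end{lem}

An {\it ear} on a set $W$ of vertices is a walk $v_0,v_1,\ldots,v_\ell$ with $\ell\geqslant2$ such that $v_0,v_\ell\in W$ and $v_1,\ldots,v_{\ell-1}$ are distinct vertices outside $W$. We allow $v_0=v_\ell$, even if $\ell=2$. The {\it weight} of the ear is $2\lfloor\ell/2\rfloor$, the number of new vertices rounded up to an even number.

A {\it join} is a set of edges containing at most half of the edges of each cycle. The largest size of a join of $\Gamma$ is denoted by $\mu(\Gamma)$. It is additive over components.

\begin{lem}[Frank \cite{Fr}]\label{FRANK}
If $\Gamma$ is connected, then $2\mu(\Gamma)$ is the least total weight of a sequence of ears whose successive addition leads from a single vertex to $V(\Gamma)$. It can be computed in polynomial time.
\end{lem}

Frank's theorem is stated for $2$-edge-connected graphs. The form above follows by doubling every edge; see \cite[Section 2.2]{WL}.

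\subsection{Integral closures of powers}
We call $\a\in\N^{V(G)}$ {\it expanding} if $\a(N(S))>\a(S)$ for every nonempty independent set $S$. Let $\mi=(x_1,\ldots,x_r)$. The next lemma is \cite[Lemma 3.3]{CHV}, and its degree condition goes back to \cite[Lemma 5.4]{MT}. We include the short proof.

\begin{lem}\label{SOC} We have $\overline{I(G)^n}:\x^{\a}=\mi$ if and only if $|\a|=2n-1$ and $\a$ is expanding.
\end{lem}
\begin{proof} We may assume that $G$ has an edge. Suppose that the colon ideal is $\mi$. Then some facet inequality of the Newton polyhedron of $I(G)^n$ fails at $\a$ and holds at every $\a+\e_v$. Its coefficients are therefore positive, so the facet is bounded and lies in the hyperplane of degree $2n$. Hence $|\a|=2n-1$.

Now let $|\a|=2n-1$, so that $\x^{\a}\notin\overline{I(G)^n}$. We have $x_v\x^{\a}\in\overline{I(G)^n}$ exactly when $\a+\e_v$ satisfies the conditions of Lemma \ref{HALL}. Condition (1) holds for all $v$ exactly when $\a$ is expanding.
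\end{proof}

Let $\PP(H)$ be the set of expanding vectors of $H$ with all coordinates positive. It is the product of the corresponding sets for the components of $H$.

\begin{lem}\label{SUPP} A vector $\a\in\N^{V(G)}$ with support $U$ is expanding if and only if $U$ is admissible and $\a|_U\in\PP(G[U])$.
\end{lem}
\begin{proof} Let $\a$ be expanding. The sets $S=\{v\}$ show that $U$ is dominating, and the sets $S\subseteq U$ show that $\a|_U\in\PP(G[U])$. A side of largest weight in a bipartite component of $G[U]$ would violate the inequality, so $U$ is admissible.

Conversely, the inequality for $S$ follows from that for $S\cap U$ if this set is nonempty. Otherwise $\a(S)=0<\a(N(S))$, as $U$ is dominating.
\end{proof}

For an independent set $S$ put $G_S=G\setminus N[S]$.

\begin{lem}\label{LOC} Let $F$ be a vertex cover of $G$ and $S=V(G)\setminus F$. Then $P_F$ is associated to $\overline{I(G)^n}$ if and only if $G_S$ is empty or $P_{V(G_S)}$ is associated to $\overline{I(G_S)^n}$.
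\end{lem}
\begin{proof} Inverting the variables of $S$ commutes with integral closure and turns $I(G)$ into $P_{N(S)}+I(G_S)$. By \cite[Proposition 2.3]{MT}, the associated primes of the integral closure of the $n$-th power of this ideal are the ideals $P_{N(S)}+\mathfrak q$, where $\mathfrak q$ is associated to $\overline{I(G_S)^n}$. Since $F=N(S)\cup V(G_S)$, the lemma follows.
\end{proof}

\section{Seeded ear decompositions}

In this section we determine the degrees of the vectors in $\PP(H)$. We first describe the pieces of a decomposition. Each piece $X$ carries a vector $\b(X)$, and its {\it weight} is $|\b(X)|$.

A {\it seed} of $H$ is one of the following.
\begin{enumerate}
\item An odd cycle $C$ of $H$, with $\b(C)=\one_C$.
\item A subdivision $B$ of $K_4$ in $H$, together with a set $Z$ of branch vertices such that its paths of even length are precisely those with exactly one end in $Z$. Here $\b(B)=\one_B+\one_Z$.
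\end{enumerate}
The graphs in (2) are the {\it odd $K_4$'s} of Gerards and Schrijver \cite{GS}. Such a graph has $|Z|(4-|Z|)$ paths of even length, so its weight $\upsilon(B)+|Z|$ is even.

A {\it lasso} on $W$ (a pendant in \cite{BP}) is a walk $v_0,v_1,\ldots,v_\ell$ such that $v_0\in W$, the vertices $v_1,\ldots,v_{\ell-1}$ are distinct and outside $W$, and $v_\ell=v_i$ for some $1\leqslant i<\ell$ with $\ell-i$ odd. For an ear or a lasso $L$ put
$$\b(L)=\sum_{j=1}^{\lfloor\ell/2\rfloor}(\e_{v_{2j-1}}+\e_{v_{2j}}).$$
In both cases the weight is $2\lfloor\ell/2\rfloor$.

\begin{defn}\label{DEF} Let $H$ be a nonempty strongly nonbipartite graph. A {\it seeded ear decomposition}, or simply a {\it decomposition}, of $H$ is a sequence $B_1,\ldots,B_p,L_1,\ldots,L_q$ covering $V(H)$, in which the $B_i$ are seeds and each $L_j$ is an ear or a lasso on the set of vertices of the preceding terms. The seeds may meet or coincide. The weight of a decomposition is the sum of the weights of its terms. We define $\mub(H)$ by
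$$2\mub(H)+1=\text{the least odd weight of a decomposition of }H.$$
\end{defn}

The weight is odd exactly when an odd number of the seeds are cycles. To obtain such a decomposition, take an odd cycle in each component, and repeat one of them if the number of components is even. Then add the other vertices one at a time by ears $u,v,u$. If all odd cycles of $H$ have length at least $2k-1$, the weight is at most $2\upsilon(H)-(2k-1)$. Thus
\begin{equation}\label{TRIV}
\mub(H)\leqslant\upsilon(H)-k.
\end{equation}

\begin{exm} For two disjoint triangles the least odd weight is $9$, with one triangle used twice. For two triangles joined by a path of length two it is $7$, with a triangle and a lasso. Let $B$ be obtained from $K_4$ by subdividing once each edge at a vertex $z$. For the disjoint union of $B$ and a triangle the least odd weight is $11$, with $B$ as a seed and $Z=\{z\}$.
\end{exm}

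A {\it signing} of $H$ is a map $\sigma\colon V(H)\to\{-1,0,1\}$ with $\sigma(u)+\sigma(v)\geqslant0$ for every edge $\{u,v\}$. If $S$ is independent, then $\one_{N(S)}-\one_S$ is a signing. Conversely, for any signing $\sigma$ the set $S=\sigma^{-1}(-1)$ is independent and $\sigma\geqslant\one_{N(S)}-\one_S$. The vectors $\e_v$ are also signings. Hence, for an integer vector $\a$,
\begin{equation}\label{SIGN}
\a\in\PP(H)\iff\ip{\sigma}{\a}\geqslant1\text{ for every signing }\sigma\neq0.
\end{equation}

\begin{lem}\label{PROP} Let $\sigma$ be a signing, and let $X$ be a seed, an ear or a lasso. Then $\ip{\sigma}{\b(X)}\geqslant0$. Suppose that equality holds. If $X$ is a seed, or an ear or lasso on a set on which $\sigma$ vanishes, then $\sigma$ vanishes on $X$.
\end{lem}
\begin{proof} The vector of a seed is a combination of all its edge vectors with positive coefficients. For a cycle all coefficients are $1/2$. For an odd $K_4$ they alternate between $1/3$ and $2/3$ along each path, with $2/3$ at the ends in $Z$ and $1/3$ at the other ends. So $\ip{\sigma}{\b(X)}\geqslant0$, and equality forces $\sigma(u)=-\sigma(v)$ on all edges of $X$. As $X$ is connected and nonbipartite, $\sigma$ then vanishes on $X$.

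If $X=v_0,\ldots,v_\ell$ is an ear or a lasso, then $\b(X)$ is a sum of edge vectors, which gives the inequality. Suppose that equality holds and that $\sigma$ vanishes on $W$. Put $t_j=(-1)^{j+1}\sigma(v_j)$. Equality gives $t_{2j-1}=t_{2j}$, and $t_{2j}\leqslant t_{2j+1}$ because $\sigma$ is a signing. Thus
$$0=t_0\leqslant t_1\leqslant\cdots\leqslant t_\ell.$$
For an ear $t_\ell=0$, and for a lasso $t_\ell=-t_i\leqslant0$. So all $t_j$ vanish.
\end{proof}

The next lemma is a converse. Its proof is a variant of the usual alternating tree argument, but $M$ need not be a matching.

\begin{lem}\label{GROW} Let $H$ be any graph, let $W\subseteq V(H)$ meet every component, and let $M\subseteq E(H)$. Suppose that no nonzero signing vanishes on $W$ and is orthogonal to $\one_e$ for all $e\in M$. Then $V(H)$ can be reached from $W$ by adding ears and lassos of total weight at most $2|M|$.
\end{lem}
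\begin{proof} We use induction on $|V(H)\setminus W|$. If this number is positive, choose an edge $\{v_0,v_1\}$ with $v_0\in W$ and $v_1\notin W$. Let $T$ be a tree in $H\setminus W$ with root $v_1$, maximal subject to the condition that each vertex of even depth is joined to its children by edges of $M$. Let $\sigma$ be $1$ at even depth, $-1$ at odd depth, and $0$ outside $T$.

Consider the edges $\{x,y\}$ with $x\in V(T)$ such that $\sigma(x)=-1$ or $\{x,y\}\in M$. If $\sigma(y)=-\sigma(x)$ for all of them, then $\sigma$ is a signing excluded by the hypothesis. So one of them has $\sigma(y)\neq-\sigma(x)$. By the maximality of $T$ there are two cases.

{\it Case $1$}: $y\in W$. Let $L$ go from $v_0$ to $v_1$, down the tree to $x$, and then to $y$. This is an ear.

{\it Case $2$}: $y\in V(T)$ and $\sigma(y)=\sigma(x)$. Let $L$ be the same walk, continued from $y$ up the tree to the nearest common ancestor of $x$ and $y$. The depths of $x$ and $y$ have equal parity, so $L$ is a lasso.

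Write $L=v_0,\ldots,v_\ell$. An edge $\{v_{2j-1},v_{2j}\}$ either joins a vertex of even depth to a child, or is the edge $\{x,y\}$ with $\sigma(x)=1$. So these are $\lfloor\ell/2\rfloor$ distinct edges of $M$. They lie in $W'=W\cup V(L)$. Hence the hypothesis holds for $W'$ and the remaining edges of $M$, and induction applies.
\end{proof}

It remains to find seeds with which to start.

\begin{lem}\label{SEED} Let $H$ be connected and $\a\in\PP(H)$. Then $\a$ is a sum of edge vectors and of one or more vectors $\b(B)$ of seeds.
\end{lem}
\begin{proof} By Lemma \ref{HALL}, $\a$ is a sum of edge vectors and vectors of odd cycles. We may assume that
\begin{equation}\label{NOCYC}
\text{no such expression of $\a$ contains an odd cycle.}
\end{equation}
Then $H^{\a}$ has a perfect matching. As $\a$ is expanding, every independent set of $H^{\a}$ has fewer than $|\a|/2$ vertices. We apply Lemma \ref{DL}, whose second alternative contradicts \eqref{NOCYC}. Thus there are a totally odd subdivision $T$ of $K_4$ and a graph homomorphism $f\colon T\to H$ such that
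$$\a-\sum_{x\in V(T)}\e_{f(x)}\ \text{ is a sum of edge vectors.}$$
Choose such a pair $(T,f)$ with $\upsilon(T)$ least. Let $p_1,\ldots,p_4$ be the branch vertices, and let $T_{ij}$ be the path from $p_i$ to $p_j$. We study the pairs $x\neq y$ with $f(x)=f(y)$.

\smallskip

{\it Claim $1$}: Up to renumbering, either $x$ and $y$ lie on $T_{12}$ at even distance, or they are inner vertices of $T_{12}$ and $T_{13}$ whose distances $i$ and $j$ from $p_1$ along these paths have equal parity.

Each of the three cycles of $T$ through all four branch vertices is even, and the vertices of $T$ off such a cycle have a perfect matching. If $x$ and $y$ lay on one of these cycles at odd distance, its image would split into two odd closed walks, contrary to \eqref{NOCYC}. In particular $x$ and $y$ do not lie on opposite paths such as $T_{12}$ and $T_{34}$, since the two cycles containing both paths give distances of different parity. A vertex shares a path with a given branch vertex or lies on a path opposite to one through it. So $x$ and $y$ lie on a common path or are inner vertices of two adjacent paths. One of the three cycles contains these paths, and the claim follows.

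\smallskip

{\it Claim $2$}: The second alternative holds, with $i=j=1$. Moreover, no fiber of $f$ has three elements.

If we join $x$ to a neighbor of $y$, or $y$ to a neighbor of $x$, then $f$ remains a homomorphism. In each case below we use such edges to build a totally odd subdivision of $K_4$ which omits from $T$ a path with a positive even number of vertices. The omitted path has a perfect matching, so each case contradicts the choice of $T$.

(a) Let $x,y\in T_{12}$, where we may assume that $y$ is an inner vertex. Delete the vertices after $x$ up to and including $y$, and join $x$ to the next vertex.

(b) Let $i$ and $j$ be even. Delete the $j$ vertices of $T_{13}$ after $p_1$ up to and including $y$, and join $x$ to the next vertex of $T_{13}$. The branch vertex $p_1$ is replaced by $x$.

(c) Let $i$ and $j$ be odd with, say, $j\geqslant3$. Delete the $j-1$ vertices of $T_{13}$ between $p_1$ and $y$. Join $y$ to the vertex at distance $i-1$ from $p_1$ on $T_{12}$, which becomes the branch vertex.

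This proves $i=j=1$. An inner vertex is adjacent to at most one branch vertex, since the paths are odd. So a fiber with at least three elements must consist of the neighbors $x,y,z$ of one branch vertex, say $p_1$. In that case delete $p_1$ and $x$, and join the other neighbor of $x$ to $y$ and $z$. This is again a contradiction, and the claim is proved.

\smallskip

Thus the image $B$ of $T$ is obtained by identifying, at some of the branch vertices, two neighbors which are inner vertices. These pairs are disjoint. Each identification replaces a branch vertex by the identified vertex, shortens two of its paths by one, and lengthens the third by one. Let $Z$ be the set of identified vertices. Then $B$ is a subdivision of $K_4$ in which the parity of each path has changed once for each end in $Z$. So $(B,Z)$ is a seed, and $\sum_x\e_{f(x)}=\one_B+\one_Z=\b(B)$.
\end{proof}

\begin{thm}\label{TEAR} Let $H$ be a nonempty strongly nonbipartite graph. Then $\PP(H)$ contains a vector of degree $t$ if and only if $H$ has a decomposition of weight $\omega\leqslant t$ with $\omega\equiv t\pmod 2$. In particular, $\PP(H)$ contains a vector of degree $2n-1$ if and only if $\mub(H)<n$.
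\end{thm}
\begin{proof} Given a decomposition of weight $\omega$, let $\a$ be the sum of the vectors of its terms. By Lemma \ref{PROP}, a signing $\sigma$ with $\ip{\sigma}{\a}\leqslant0$ is orthogonal to each of these vectors, and it vanishes on each term in turn. So $\a\in\PP(H)$ by \eqref{SIGN}. Adding edge vectors gives vectors in $\PP(H)$ of degrees $\omega+2,\omega+4,\ldots$.

Conversely, let $\a\in\PP(H)$ have degree $t$. Applying Lemma \ref{SEED} to each component, write
$$\a=\b(B_1)+\cdots+\b(B_p)+\one_{e_1}+\cdots+\one_{e_m},$$
where $W=\bigcup_iV(B_i)$ meets every component. A signing which vanishes on $W$ and is orthogonal to all $\one_{e_j}$ is orthogonal to $\a$, so it is zero. Lemma \ref{GROW} extends $B_1,\ldots,B_p$ to a decomposition. The added weight is even and at most $2m$, as required.
\end{proof}

\section{The bipartite double cover}

Let $V=V(H)$ and let $V'=\{v'\mid v\in V\}$ be a copy of $V$. The {\it bipartite double cover} $\Ht$ has vertex set $V\cup V'$ and edges $\{u,v'\}$ and $\{v,u'\}$ for $\{u,v\}\in E(H)$. It is connected if $H$ is connected and nonbipartite.

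\begin{prop}\label{COVER} If $H$ is connected and nonbipartite, then the least degree of a vector in $\PP(H)$ is $\mu(\Ht)$.
\end{prop}
\begin{proof} Put $\eta=\one_{V'}-\one_V$. Let $\QQ$ be the set of integer vectors $\cv$ on $V\cup V'$ such that $\ip{\eta}{\cv}=0$ and $\ip{\tau}{\cv}\geqslant1$ for all signings $\tau\neq0,\pm\eta$ of $\Ht$. This set is invariant under the exchange of $V$ and $V'$.

Call $A\subseteq V\cup V'$ {\it closed} if $N(A\cap V)\subseteq A$, and {\it proper} if $A\neq\emptyset,V\cup V'$. Let $\eta_A$ agree with $\eta$ on $A$ and vanish elsewhere. If $A$ is closed, then $\eta_A$ and $\eta_A-\eta$ are signings. Conversely, any signing $\tau$ equals $\eta_{A_0}+\eta_{A_1}-\eta$, where the sets $A_i=\{u\mid\eta(u)\tau(u)\geqslant i\}$ are closed. Hence an integer vector $\cv$ with $\ip{\eta}{\cv}=0$ lies in $\QQ$ if and only if
\begin{equation}\label{CLOSED}
\ip{\eta_A}{\cv}\geqslant1\text{ for every proper closed set }A.
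\end{equation}

{\it Claim $1$}: The least degree in $\QQ$ is $2\mu(\Ht)$.

A vector $\cv\in\QQ$ is positive and satisfies Lemma \ref{HALL}(1), so it is a sum of $|\cv|/2$ edge vectors. A signing orthogonal to $\cv$ that vanishes at some vertex is zero. Thus Lemma \ref{GROW} applies to these edges and a single vertex. There are no lassos in $\Ht$, so $2\mu(\Ht)\leqslant|\cv|$ by Lemma \ref{FRANK}.

Conversely, take ears $L_j$ of total weight $2\mu(\Ht)$ leading from a vertex $z$ to $V\cup V'$, and put $\cv=\sum_j\b(L_j)$. Then $\ip{\eta}{\cv}=0$. If $A$ is proper and closed, one of the nonzero signings $\eta_A$ and $\eta_A-\eta$ vanishes at $z$. Its product with $\cv$ is positive by Lemma \ref{PROP}. So $\cv\in\QQ$.

\smallskip

{\it Claim $2$}: $\a\in\PP(H)$ if and only if $(\a,\a)\in\QQ$.

A nonzero signing $\sigma$ of $H$ gives a signing $(\sigma,\sigma)\neq0,\pm\eta$ of $\Ht$, which proves the ``if'' part. Now let $\a\in\PP(H)$ and let $A=X\cup Y'$ be proper and closed. Then $N_H(X)\subseteq Y$, so $\sigma=\one_Y-\one_X$ is a signing of $H$. It is nonzero because $H$ is connected. Hence $\ip{\eta_A}{(\a,\a)}=\ip{\sigma}{\a}\geqslant1$.

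\smallskip

{\it Claim $3$}: Some vector of least degree in $\QQ$ has the form $(\a,\a)$.

We use the standard exchange argument for base polyhedra (cf.\ \cite{Fu}). Among the vectors of least degree in $\QQ$, choose $\cv=(\a,\b)$ with $\sum_v|a_v-b_v|$ least. Put $h_v=a_v-b_v$, so that $\sum_vh_v=0$. Suppose that $h_i>0$ for some $i$, and let $J=\{j\mid h_j<0\}$.

For $j\in J$, neither $\cv-\e_i+\e_j$ nor $\cv-\e_i-\e_{j'}$ lies in $\QQ$, by the choice of $\cv$. By \eqref{CLOSED}, every vertex of $J\cup J'$ therefore lies in a closed set $A$ with $i\notin A$ and $\ip{\eta_A}{\cv}=1$. If two such sets $A$ and $B$ meet, then $A\cup B$ is another one. Indeed, $A\cup B$ and $A\cap B$ are proper and closed, and $\eta_{A\cup B}+\eta_{A\cap B}=\eta_A+\eta_B$.

So the maximal such sets are pairwise disjoint. Let $m$ be their number and let $X\cup Y'$ be their union. Applying \eqref{CLOSED} to $(\b,\a)\in\QQ$ and to each of the $m$ sets, we obtain
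$$\sum_{v\in X}h_v+\sum_{v\in Y}h_v=\ip{\eta_{X\cup Y'}}{(\b,\a)-(\a,\b)}\geqslant m-m=0.$$
But $X$ and $Y$ contain $J$, and $i\notin X$, so the left side is negative. This contradiction gives $\a=\b$.

The three claims prove the proposition.
\end{proof}

\begin{lem}\label{PAR} Let $H$ be connected and let $\a\in\PP(H)$ have even degree. Then $\a+\e_v\in\PP(H)$ for some vertex $v$.
\end{lem}
\begin{proof} Call a signing $\sigma$ {\it tight} if $\ip{\sigma}{\a}=1$. If the lemma fails, then at every vertex some tight signing takes the value $-1$. Choose a tight $\sigma$ with maximal support. As $|\a|$ is even, $\sigma$ vanishes somewhere. So there is an edge $\{u,v\}$ with $\sigma(u)\neq0=\sigma(v)$, and then $\sigma(u)=1$. Take a tight $\tau$ with $\tau(v)=-1$, so that $\tau(u)=1$.

Put $g=2\sigma+\tau$. For $i=1,2,3$ let $\rho_i$ be the sign of $g$ where $|g|\geqslant i$, and $0$ elsewhere. Each $\rho_i$ is an odd nondecreasing function of $g$, so it is a signing. It is nonzero because $g(u)=3$. Since $g=\rho_1+\rho_2+\rho_3$ and $\ip{g}{\a}=3$, all $\rho_i$ are tight. The support of $\rho_1$ contains $v$ and the support of $\sigma$, a contradiction.
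\end{proof}

\begin{thm}\label{TJOIN} Let $H$ be strongly nonbipartite with components $H_1,\ldots,H_c$. If $c$ is odd or some $\mu(\Ht_i)$ is even, then
$$\mub(H)=\lfloor\mu(\Ht)/2\rfloor.$$
In the remaining case $0\leqslant\mub(H)-\mu(\Ht)/2\leqslant k-1$, where $2k-1$ is the least length of an odd cycle of $H$.
\end{thm}
\begin{proof} By Theorem \ref{TEAR}, the least odd degree in $\PP(H)$ is $2\mub(H)+1$. By Proposition \ref{COVER}, the least degree is $\mu(\Ht)=\sum_i\mu(\Ht_i)$. Let $\a$ attain it. If $|\a|$ is odd we are done. If $|\a|$ and some $\mu(\Ht_i)$ are even, Lemma \ref{PAR} gives a vector of degree $|\a|+1$. Otherwise all $\mu(\Ht_i)$ are odd and $c$ is even. In this case we use $\a+\one_C\in\PP(H)$, where $C$ is a shortest odd cycle.
\end{proof}

Two disjoint cycles of length $2k-1$ attain the upper bound. In the remaining case Definition \ref{DEF} still gives the exact value, but we do not claim a polynomial algorithm for it.

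\section{The indices of stability}

For a strongly nonbipartite graph $G$ put
$$\sbar(G)=\min\{\mub(G[U])\mid U\text{ is an admissible set of }G\}.$$
For the empty graph this is $0$. A graph has an admissible set if and only if it is strongly nonbipartite.

\begin{prop}\label{MAX} We have $\mi\in\ass(R/\overline{I(G)^n})$ if and only if $G$ is strongly nonbipartite and $n>\sbar(G)$.
\end{prop}
\begin{proof} By Lemmas \ref{SOC} and \ref{SUPP}, $\mi$ is associated if and only if $\PP(G[U])$ contains a vector of degree $2n-1$ for some admissible $U$. Now apply Theorem \ref{TEAR}.
\end{proof}

\begin{thm}\label{TASS} The associated primes of $\overline{I(G)^n}$ are the ideals $P_F$ such that $F$ is minimal among the vertex covers containing $N[U]$, for some $U\subseteq V(G)$ with $G[U]$ strongly nonbipartite and $\mub(G[U])<n$.
\end{thm}
\begin{proof} Every associated prime has the form $P_F$ for a vertex cover $F$. Put $S=V(G)\setminus F$. By Lemma \ref{LOC} and Proposition \ref{MAX},
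\begin{equation}\label{FIRST}
P_F\in\ass(R/\overline{I(G)^n})\iff G_S\text{ is strongly nonbipartite and }n>\sbar(G_S).
\end{equation}
Now $N[U]\subseteq F$ means that $U\subseteq V(G_S)$. In this case $F$ is minimal among the covers containing $N[U]$ if and only if every vertex of $F\setminus N[U]$ has a neighbor in $S$. This says that $U$ dominates $G_S$, so the theorem follows from \eqref{FIRST}.
\end{proof}

The choice $U=\emptyset$ gives the minimal primes.

\begin{thm}\label{TASTAB} For every graph $G$,
$$\overline{\astab}(I(G))=1+\max_S\,\sbar(G\setminus N[S]),$$
where $S$ runs over the independent sets with $G\setminus N[S]$ strongly nonbipartite.
\end{thm}
\begin{proof} By \eqref{FIRST}, these sets $S$ correspond to the primes associated to some $\overline{I(G)^n}$. The prime corresponding to $S$ is associated exactly for $n\geqslant\sbar(G_S)+1$.
\end{proof}

For a connected bipartite graph $B$, define $s(B)$ as in \cite{LTT}. It is $0$ if $B$ is complete bipartite. Otherwise it is the least value of $\mu(B[U])$ over the dominating sets $U$ with $B[U]$ connected. Isolated vertices do not affect the indices, so we may omit them.

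\begin{cor}\label{TDSTAB} Let $G$ have no isolated vertices. Let $G_1,\ldots,G_p$ be its bipartite components and let $G''$ be the union of the other components. Then
$$\overline{\dstab}(I(G))=1+\sbar(G'')+\sum_{i=1}^ps(G_i).$$
\end{cor}
\begin{proof} Put $G'=G_1\cup\cdots\cup G_p$. By \cite[Theorem 5.3]{LTT} we have $\dstab(I(G'))=1+\sum_is(G_i)$. By Proposition \ref{MAX} we have $\overline{\dstab}(I(G''))=1+\sbar(G'')$. Here the index of an empty graph is taken to be $1$. It remains to use the equality $\overline{\dstab}(I(G))=\dstab(I(G'))+\overline{\dstab}(I(G''))-1$ of \cite[Lemma 4.1]{MT}.
\end{proof}

\section{Ordinary powers}

Call a decomposition {\it plain} if it has no lassos and has exactly one seed in each component, this seed being a cycle. If $H$ has $c$ components, the invariant $\mu^*(H)$ of \cite{LT} is given by
$$2\mu^*(H)+c=\text{the least weight of a plain decomposition of }H.$$
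The main theorem of \cite{LT} is the statement of Theorem \ref{TASS} with $I(G)^n$ and $\mu^*$ in place of $\overline{I(G)^n}$ and $\mub$.

The weight of a plain decomposition is $\upsilon(H)$ plus the number of ears of even length. The first ear to cross a bridge must return along it, so it has the form $u,v,u$. Hence
\begin{equation}\label{BRIDGE}
2\mu^*(H)+c\geqslant\upsilon(H)+\#\{\text{bridges of }H\}.
\end{equation}

\begin{lem}\label{CMP} Let $H$ be a nonempty strongly nonbipartite graph.
\begin{enumerate}
\item If any two odd cycles of $H$ meet, then $\mu^*(H)=\mub(H)$.
\item Otherwise $\mu^*(H)\leqslant2\mub(H)-2$.
\item In all cases $2\mub(H)\leqslant3\mu^*(H)+2$.
\end{enumerate}
\end{lem}
\begin{proof} (1) Here $H$ is connected, so $\mub(H)\leqslant\mu^*(H)$. Write a vector of degree $2\mub(H)+1$ in $\PP(H)$ as in Lemma \ref{HALL}(2). Two odd cycles $C,C'$ with a common vertex form a closed walk of even length, whose alternate edges have sum $\one_C+\one_{C'}$. So we may assume that exactly one odd cycle $C$ occurs. Lemma \ref{GROW} extends $C$ to a decomposition of weight at most $2\mub(H)+1$. It is plain, since the cycle of a lasso would be disjoint from $C$.

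(2) Clearly $\upsilon(H)\leqslant2\mub(H)+1$, so it suffices to show that $\mu^*(H)\leqslant\upsilon(H)-3$. One odd cycle in each component, followed by ears of length two, gives $\mu^*(H)\leqslant\upsilon(H)-2c$. This settles $c\geqslant2$. If $c=1$, take disjoint odd cycles $C$ and $C'$. Start with $C$, reach $C'$ along a shortest path by ears of length two, add $C'$ as an ear, and finish with ears of length two. The weight is at most $2\upsilon(H)-5$.

(3) Take a plain decomposition of least weight, with seeds of lengths $2k_1+1\leqslant\cdots\leqslant2k_c+1$. Then $\mu^*(H)\geqslant\sum_ik_i\geqslant c$. If $c$ is odd, then $2\mub(H)+1\leqslant2\mu^*(H)+c\leqslant3\mu^*(H)$. If $c$ is even, then $\mu^*(H)\geqslant2k_1+c-2$. Repeating the first seed gives
$$2\mub(H)+1\leqslant2\mu^*(H)+c+2k_1+1\leqslant3\mu^*(H)+3,$$
as required.
\end{proof}

We write $W(H)$ for the graph obtained from $H$ by attaching a leaf to each vertex. Every admissible set of $W(H)$ contains $V(H)$.

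\begin{thm}\label{TCOMP} For every edge ideal $I$ and every $n\geqslant 3$,
$$\ass(R/\overline{I^n})\subseteq\ass(R/I^{2n-3})\quad\text{and}\quad \ass(R/I^n)\subseteq\ass\big(R/\overline{I^{\lfloor(3n+1)/2\rfloor}}\big).$$
For each $n\geqslant3$, neither exponent on the right can be lowered.
\end{thm}
\begin{proof} By Lemma \ref{CMP}, $\mub(H)<n$ implies $\mu^*(H)<2n-3$, and $\mu^*(H)<n$ implies $\mub(H)<\lfloor(3n+1)/2\rfloor$. The containments follow from Theorem \ref{TASS} and its counterpart in \cite{LT}.

For $n=3$ the $5$-cycle shows that the first exponent is optimal. For $n\geqslant4$, let $H$ consist of two triangles joined by a path of length $2n-6$, and let $G=W(H)$. A triangle and a lasso form a decomposition of $H$ of weight $\upsilon(H)=2n-1$, so $\mi\in\ass(R/\overline{I^n})$. By \eqref{BRIDGE}, every admissible set $U$ of $G$ has $\mu^*(G[U])\geqslant2n-4$. Hence $\mi\notin\ass(R/I^{2n-4})$.

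For the second exponent, let $G$ be the disjoint union of cycles of lengths $2k+1$ and $2l+1$, where $k=\lfloor(n-1)/2\rfloor$ and $l=n-1-k$. The only admissible set is $V(G)$, and $\mu^*(G)=n-1$. So $\mi\in\ass(R/I^n)$. A decomposition of odd weight uses both cycles and a third seed, so $\mub(G)=2k+l+1$. Thus $\mi$ first becomes associated to an integral closure at the exponent $2k+l+2=\lfloor(3n+1)/2\rfloor$.
\end{proof}

In the same way, Lemma \ref{CMP} and Theorem \ref{TASTAB} give
$$\overline{\astab}(I)\leqslant\frac{3\astab(I)+1}{2},\qquad\astab(I)\leqslant\max\{\overline{\astab}(I),\,2\,\overline{\astab}(I)-3\}.$$
Pairs of cycles show that $\overline{\astab}(I)-\astab(I)$ can be arbitrarily large. The opposite phenomenon was found in \cite{CHV} for the first appearance of $\mi$. It also occurs for the index of stability itself.

\begin{exm} Let $H$ consist of two disjoint copies of $K_5$ and a vertex $z$ joined to one vertex of each. Every nonempty strongly nonbipartite induced subgraph $H'$ has a decomposition of weight at most $11$. For $H'=H$ use a $5$-cycle and a lasso. Otherwise cover each of the two cliques of $H'$ that has at least three vertices by one seed (a triangle, $K_4$ or a $5$-cycle), and add the other vertices by ears of length two.

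Let $G$ be the disjoint union of $q$ copies of $W(H)$. Each strongly nonbipartite $G_S$ is a union of at most $q$ graphs $W(H')$. Adding a triangle to correct the parity if necessary, we get $\overline{\astab}(I(G))\leqslant(11q+4)/2$. On the other hand, \eqref{BRIDGE} gives $\astab(I(G))\geqslant6q+1$.
\end{exm}

\section{Extremal graphs}

We finish by finding all connected graphs that attain the bound $\phi_0$. For bipartite graphs both sides are $1$. For a cycle $C$ of $G$, let $G/C$ be the simple graph obtained by identifying all vertices of $C$.

\begin{thm}\label{TEXT} Let $G$ be a connected nonbipartite graph. Then $\overline{\astab}(I(G))=\phi_0(G)$ if and only if the following conditions hold:
\begin{enumerate}
\item all odd cycles of $G$ have the same length;
\item $G/C$ is a tree for every odd cycle $C$;
\item $G\setminus v$ has a bipartite component for every vertex $v$ that is not a leaf.
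\end{enumerate}
\end{thm}
\begin{proof} Let $D$ be the set of non-leaf vertices, let $d=|D|$, and let $2k-1$ be the least length of an odd cycle. Then $\phi_0(G)=d-k+1$. The non-leaf vertices of a strongly nonbipartite graph form an admissible set, so \eqref{TRIV} gives $\sbar(G)\leqslant d-k$. If $S\neq\emptyset$, then $N[S]$ meets $D$, so $G_S$ has fewer than $d$ non-leaf vertices. Hence $\sbar(G_S)<d-k$ whenever $G_S$ is strongly nonbipartite. By Theorem \ref{TASTAB}, we must show that $\sbar(G)=d-k$ if and only if (1)--(3) hold.

Suppose that $\sbar(G)=d-k$. Any odd cycle $C$, followed by ears of length two, gives a decomposition of $G[D]$ of weight $2d-\upsilon(C)$. This proves (1).

If $G/C$ has a cycle, we can instead use one ear of length $\ell\geqslant3$. It is attached to $C$ if that cycle passes through the identified vertex, and to the end of a shortest path from $C$ to that cycle otherwise. As $2\lfloor\ell/2\rfloor<2(\ell-1)$, the weight drops. This proves (2).

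If $v\in D$ and $G\setminus v$ is strongly nonbipartite, then $v$ is not adjacent to a leaf, and $D\setminus\{v\}$ is admissible. Then $\sbar(G)<d-k$ by \eqref{TRIV}. This proves (3).

Conversely, assume (1)--(3) and let $U$ be admissible. Suppose that $v\in D\setminus U$. A bipartite component of $G\setminus v$ cannot meet $U$, since $G[U]$ is strongly nonbipartite. So its vertices are not dominated, a contradiction. Hence $D\subseteq U$.

By (2) any two odd cycles meet. By Lemma \ref{CMP}(1), $G[U]$ therefore has a plain decomposition of weight $2\mub(G[U])+1$. Let $C$ be its seed. At each stage the covered vertices induce a connected graph containing $C$, so an ear of length at least three would give a cycle of $G/C$. Thus all ears have length two, and the weight is $2|U|-(2k-1)$ by (1). Hence $\mub(G[U])=|U|-k\geqslant d-k$.
\end{proof}

The conditions hold for the connected nonbipartite unicyclic graphs, in agreement with \cite[Theorem 5.8]{MT}. They also hold for graphs with many cycles, such as $W(K_4)$ and $W(K_{1,1,m})$ for all $m\geqslant1$.

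\end{document}
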